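\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A short proof of robust mixing for the Berger--Carrasco example}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Carrasco and Obata: the
Berger--Carrasco skew product on $\T^4$ is $C^1$-robustly topologically
mixing. The proof consists of a nested interval argument and one application
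of Brouwer's fixed point theorem. It uses no invariant bundles, foliations or
holonomies.
\end{abstract}

\section{Introduction and Main Theorem}

A diffeomorphism $f$ of a closed manifold is \emph{transitive} if, whenever
$U$ and $V$ are non-empty open sets, $f^n(U)$ meets $V$ for some $n\geq 1$. It
is \emph{topologically mixing} if this happens for all large $n$. Either
property is called \emph{robust} when it is shared by all the diffeomorphisms
in a $C^1$-neighborhood of $f$.

Transitive Anosov diffeomorphisms are robustly transitive because they are
structurally stable \cite{Anosov}. Away from uniform hyperbolicity other
mechanisms are needed, and we recall three of them.

\begin{itemize}
\item[-] \emph{Deformation of an Anosov map.} The examples of Shub
\cite{Shub}, Ma\~n\'e \cite{Mane} and Bonatti--Viana \cite{BV} are obtained by
modifying an Anosov map in a small region. One then exploits the orbits that
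avoid this region.

\item[-] \emph{Blenders.} These hyperbolic sets, due to Bonatti and D\'iaz
\cite{BD}, force robust intersections between invariant manifolds whose
dimensions are too small for transversality.

\item[-] \emph{Some hyperbolicity along the center.} The SH property of Pujals
and Sambarino \cite{PS} makes the minimality of a strong foliation robust.
Pi\~neyr\'ua \cite{Pi} extended the property to centers of saddle type. This
led to criteria for robust transitivity of maps isotopic to Anosov \cite{Pi}
and of geodesic flows \cite{dJPR}.
\end{itemize}

This note concerns the following example. Put $\T^2=\R^2/2\pi\Z^2$, choose a
hyperbolic matrix $A\in\mathrm{SL}(2,\Z)$, and write $[t]$ for the integer
part of $t$. Given a real number $N>0$, define
$f_N:\T^2\times\T^2\to\T^2\times\T^2$ by
\[
f_N(x,y,z,w)=\bigl(s_N(x,y)+P_x\circ A^{[N]}(z,w),\ A^{[2N]}(z,w)\bigr),
\]
where $s_N(x,y)=(2N\sin x+2x-y,\,x)$ is the standard map and
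$P_x(z,w)=(z,0)$. For large $N$, Berger and Carrasco \cite{BC} showed that
this skew product is non-uniformly hyperbolic, and Obata \cite{Ob} that it is
stably ergodic. It has the saddle version of the SH property, as noted in
\cite{Pi}. However, it is not isotopic to a linear Anosov map, since $1$ is an
eigenvalue of its action on homology, so the criterion of \cite{Pi} does not
apply to it.

We give a new proof of the following result of Carrasco and Obata \cite{CO}.

\begin{maintheorem}
There is $N_0\in\N$ such that $f_N$ is $C^1$-robustly topologically mixing,
and in particular $C^1$-robustly transitive, for every $N\geq N_0$.
\end{maintheorem}

\begin{remark}
The threshold $N_0$ and the neighborhood of $f_N$ are both explicit: see
\eqref{eq.N} and \eqref{eq.U}. The perturbations are only of class $C^1$, and
need not be conservative or skew products.
\end{remark}

The proof in \cite{CO}, which is the only earlier one we know of, starts by
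finding points whose future, or past, stays in a region where the standard map
is hyperbolic. It then grows long curves inside center leaves, saturates them
by strong leaves, and carries them by holonomy to a common center leaf, where
they cross. This requires the Hirsch--Pugh--Shub persistence theory
\cite{HPS}, a $C^0$ control of the holonomies, and estimates from
\cite{BC,Ob}.

We keep the first step (Lemma \ref{lemma.points}). Its idea is that of
\cite[Lemma 3.1]{CO}, with precedents in \cite{Mane,BV}, and we prove it using
only a constant cone. All the remaining steps are replaced by one observation
(Proposition \ref{prop.gluing}): in a strip around $\{x=0\}$ the hyperbolicity
is so strong that a pseudo-orbit can be shadowed even if it makes a jump
\emph{as large as the torus}. Hence any forward orbit in the strip can be
glued to any backward orbit in the strip, and mixing follows.

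Finding orbits as fixed points in a space of sequences is a classical method.
For the standard map with large parameter it underlies the anti-integrable
limit of Aubry and Abramovici \cite{AA}, see \cite[Section 2]{BT}. For
shadowing by topological arguments see \cite{ZG}. Our contribution is to notice
that this method, applied to a single large jump, makes the theory of partial
hyperbolicity unnecessary here. The only result we use without proof is
Brouwer's theorem: \emph{a continuous map from a non-empty compact convex
subset of $\R^d$ to itself has a fixed point.}

\section{Preliminaries}

We first choose coordinates and a norm, and then record the estimates on $f_N$
and its perturbations that will be needed.

\subsection{Coordinates}

Let $\mu$ and $\mu^{-1}$ be the eigenvalues of $A$, with $|\mu|>1$. Since
$|\operatorname{tr}A|\geq3$, we have $|\mu|>2$. The eigendirections have
irrational slope, so we may choose eigenvectors $e^u,e^s$, for $\mu,\mu^{-1}$
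respectively, with first coordinate equal to $1$. We write
$v=(v^x,v^y,v^u,v^s)$ for the vector $(v^x,v^y,v^ue^u+v^se^s)\in\R^4$, and set
\[
\|v\|=\max\{|v^x|,|v^y|,|v^u|,|v^s|\}.
\]
Operator norms, lengths of curves and the distance $d$ on $\T^4$ all refer to
this norm. Let $R$ be the diameter of $\T^4$. It depends only on $A$, and
$R\geq\pi$. We denote by $x(m)$ and $y(m)$ the first two coordinates of
$m\in\T^4$, taken in $(-\pi,\pi]$.

\subsection{Estimates for the example}

From now on we fix
\begin{equation}\label{eq.N}
N\geq N_0:=[80R]+1,
\end{equation}
and write $f=f_N$, $a=\mu^{[N]}$, $b=\mu^{[2N]-[N]}$ and $\Lambda=ab$. As
$N>250$,
\begin{equation}\label{eq.ab}
|a|,\,|b|\ \geq\ 2^{N-1}\ \geq\ 4N+10.
\end{equation}
The function $c(t)=2+2N\cos t$ satisfies
\begin{equation}\label{eq.c}
|c(t)|\leq 2N+2\ \text{ for all } t,
\qquad c(t)\geq N/2\ \text{ for } |t|\leq 1 .
\end{equation}
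The derivative of $f$ is $Df(m)=L(c(x(m)))$, where
\begin{equation}\label{eq.Df}
L(c)\,v=\bigl(cv^x-v^y+av^u+a^{-1}v^s,\ \ v^x,\ \ \Lambda v^u,\ \
\Lambda^{-1}v^s\bigr).
\end{equation}
Since $y(f(m))=x(m)$, inverting this formula gives
\begin{equation}\label{eq.Dfinv}
Df^{-1}(m)\,v=\bigl(v^y,\ \ c(y(m))v^y-v^x+bv^s+b^{-1}v^u,\ \
\Lambda^{-1}v^u,\ \ \Lambda v^s\bigr).
\end{equation}
Thus $Df^{-1}$ is obtained from $Df$ by the exchanges $x\leftrightarrow y$,
$u\leftrightarrow s$, $a\leftrightarrow b$. This is the symmetry observed in
\cite[Lemma 1]{BC}.

Let $\U_N$ be the $C^1$-neighborhood of $f$ formed by the diffeomorphisms $g$
such that, for all $m\in\T^4$,
\begin{equation}\label{eq.U}
d(g(m),f(m))<\tfrac18,\quad \|Dg(m)-Df(m)\|<\tfrac18,\quad
\|Dg^{-1}(m)-Df^{-1}(m)\|<\tfrac18 .
\end{equation}

\begin{lemma}\label{lemma.cone}
Let $g\in\U_N$, $m\in\T^4$ and $\xi=Dg(m)v$. If $\|v\|=|v^u|$, then
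$\|\xi\|=|\xi^u|$ and $|\xi^x|\geq 8\|v\|$. The same holds for $g^{-1}$, with
$(y,s)$ in place of $(x,u)$.
\end{lemma}

\begin{proof}
We may assume $\|v\|=|v^u|=1$. By \eqref{eq.ab}--\eqref{eq.Df} and
\eqref{eq.U} we have $|\xi^x-av^u|\leq 2N+5\leq |a|/2$, so
$8\leq|\xi^x|\leq2|a|$. Also $|\xi^y|,|\xi^s|\leq 2$, while
$|\xi^u|\geq|ab|-1\geq2|a|$. For $g^{-1}$ use \eqref{eq.Dfinv} instead of
\eqref{eq.Df}.
\end{proof}

\section{Topological mixing: proof of the Main Theorem}

Fix $g\in\U_N$ and consider the strip
\[
G=\{m\in\T^4:\ |x(m)|\leq \tfrac23\}.
\]

\begin{lemma}\label{lemma.points}
Every non-empty open set $U\subset\T^4$ contains points $p$ and $q$ such that
$g^j(p)\in G$ and $g^{-j}(q)\in G$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
Call a $C^1$ curve $\gamma$, defined on a compact interval, a
\emph{$u$-curve} if $\|\dot\gamma\|=|\dot\gamma^u|>0$ everywhere. By Lemma
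\ref{lemma.cone}, $g\circ\gamma$ is then a $u$-curve, and its $x$-coordinate,
lifted to $\R$, is monotone and varies by at least
$8\operatorname{length}(\gamma)$. This has two consequences.
\begin{itemize}
\item[(i)] $\operatorname{length}(g\circ\gamma)\geq
8\operatorname{length}(\gamma)$.
\item[(ii)] If $\operatorname{length}(\gamma)\geq1$, then $g\circ\gamma$ has a
subarc of length at least $1$ contained in $\{|x|\leq\frac12\}$. Indeed,
$8>2\pi+1$, so the lifted $x$-coordinate runs through a whole interval
$[2\pi l-\frac12,2\pi l+\frac12]$ with $l\in\Z$.
\end{itemize}
Let $\gamma:I\to U$ be a short segment in the $u$-direction. By (i) there is
$k\geq1$ such that $g^{k-1}\circ\gamma$ has length at least $1$. Applying (ii)
repeatedly, we get compact intervals $I\supset I_k\supset I_{k+1}\supset\cdots$
such that $g^j\circ\gamma|_{I_j}$ has length at least $1$ and lies in
$\{|x|\leq\frac12\}\subset G$. Take $p=\gamma(t)$ with $t\in\bigcap_j I_j$.

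The same argument for $g^{-1}$, with $(y,s)$ in place of $(x,u)$, gives
$q\in U$ with $|y(g^{-j}(q))|\leq\frac12$ for all large $j$. Now
$|x(m)|=|y(f(m))|\leq|y(g(m))|+\frac18$ for every $m$. Taking
$m=g^{-j-1}(q)$ we obtain $|x(g^{-j-1}(q))|\leq\frac58<\frac23$ for all large
$j$.
\end{proof}

In the next statement there is no assumption on the relative position of the
two orbits.

\begin{proposition}\label{prop.gluing}
Suppose that $g^j(p)\in G$ and $g^{-j}(q)\in G$ for all $j\geq0$. Then for
every $n\geq1$ there is $m\in\T^4$ such that
\[
d(m,p)\leq 8R\,2^{-[n/2]}\quad\text{and}\quad
d(g^n(m),q)\leq 8R\,2^{-[n/2]} .
\]
\end{proposition}

\begin{proof}
Put $i=[n/2]$ and $\rho_j=2^{-|j-i|}$. Note that $\rho_j\leq1$ and
$\rho_{j\pm1}\leq2\rho_j$. Define points $m_0,\dots,m_n\in G$ by
\[
m_j=g^j(p)\ \text{ for } 0\leq j\leq i,\qquad
m_j=g^{j-n}(q)\ \text{ for } i<j\leq n.
\]
For $0\leq j<n$ we can write $g(m_j)=m_{j+1}+\delta_j$, where
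$\delta_j\in\R^4$ vanishes for $j\neq i$ and $\|\delta_i\|\leq R$. In
particular $\|\delta_j\|\leq R\rho_j$. We look for an orbit of the form
$(m_j+v_j)_{0\leq j\leq n}$, with $\mathbf v=(v_0,\dots,v_n)$ in the box
\[
\B=\bigl\{\mathbf v\in(\R^4)^{n+1}:\ \|v_j\|\leq 8R\rho_j\ \text{ and }\
|v_j^x|\leq\tfrac13\rho_j\ \text{ for all } j\bigr\}.
\]

For $\mathbf v\in\B$ and $0\leq j<n$, integrating $Dg$ along the segment
$t\mapsto m_j+tv_j$ gives
\[
g(m_j+v_j)=m_{j+1}+L(c_j)v_j+r_j,
\]
where
\[
c_j=\int_0^1c\bigl(x(m_j)+tv_j^x\bigr)\,dt,\qquad
r_j=\delta_j+\int_0^1(Dg-Df)(m_j+tv_j)\,v_j\,dt
\]
are continuous functions of $\mathbf v$. The segment stays in $\{|x|\leq1\}$,
so \eqref{eq.c} and \eqref{eq.U} yield
\begin{equation}\label{eq.cr}
c_j\geq N/2\geq 40R,\qquad \|r_j\|\leq R\rho_j+\tfrac18\|v_j\|\leq2R\rho_j .
\end{equation}
It is enough to find $\mathbf v\in\B$ such that
\begin{equation}\label{eq.orbit}
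v_{j+1}=L(c_j)v_j+r_j\qquad(0\leq j<n).
\end{equation}
Indeed, $m=p+v_0$ then satisfies $g^n(m)=q+v_n$, and
$\|v_0\|,\|v_n\|\leq8R\,2^{-i}$.

We solve \eqref{eq.orbit} forwards in the coordinates $y,s$ and backwards in
the coordinates $u,x$. Define a continuous map
$\mathbf v\mapsto\hat{\mathbf v}$ on $\B$ by
$\hat v_0^y=\hat v_0^s=\hat v_n^u=\hat v_n^x=0$ and, for $0\leq j<n$,
\begin{align*}
\hat v^y_{j+1}&=v_j^x+r_j^y,\\
\hat v^s_{j+1}&=\Lambda^{-1}v_j^s+r_j^s,\\
\hat v^u_j&=\Lambda^{-1}\bigl(v^u_{j+1}-r_j^u\bigr),\\
\hat v^x_j&=c_j^{-1}\bigl(v^x_{j+1}+v_j^y-a\hat v_j^u-a^{-1}v_j^s-r_j^x\bigr).
\end{align*}
By \eqref{eq.Df}, any fixed point of this map solves \eqref{eq.orbit}. From
\eqref{eq.cr} and $|a|,|b|\geq18$ we get
\begin{align*}
|\hat v^y_{j+1}|,\ |\hat v^s_{j+1}|&\leq R\rho_j+2R\rho_j\leq 8R\rho_{j+1},\\
|\hat v^u_j|\leq|a\hat v^u_j|&\leq|b|^{-1}(16R\rho_j+2R\rho_j)\leq R\rho_j,\\
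|\hat v^x_j|&\leq\frac{(1+8+1+1+2)R\rho_j}{40R}\leq\tfrac13\rho_j .
\end{align*}
So the map sends $\B$ into itself, and it has a fixed point by Brouwer's
theorem.
\end{proof}

\noindent\textbf{Proof of the Main Theorem.}
Let $N\geq N_0$ and $g\in\U_N$, and let $U,V\subset\T^4$ be non-empty open
sets. By Lemma \ref{lemma.points} there are $k\geq0$ and points $p\in g^k(U)$,
$q\in g^{-k}(V)$ such that $g^j(p),g^{-j}(q)\in G$ for all $j\geq0$. The sets
$g^k(U)$ and $g^{-k}(V)$ are open. Hence, for every large $n$, the point $m$
given by Proposition \ref{prop.gluing} satisfies $m\in g^k(U)$ and
$g^n(m)\in g^{-k}(V)$. Therefore $g^{n+2k}(U)\cap V\neq\emptyset$ for every
large $n$, that is, $g$ is topologically mixing. \qed

\begin{remark}
The function $c$ entered the proof only through \eqref{eq.c}. So the proof
applies unchanged if $x\mapsto 2N\sin x+2x$ is replaced by any $C^1$ map of
the circle whose derivative satisfies \eqref{eq.c}. This includes the other
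usual normalization of the standard map, with $N\sin x$ instead of
$2N\sin x$, to which the derivative displayed in \cite{CO} corresponds.
\end{remark}

\end{document}
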